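\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Me}{\mathsf{M}}
\newcommand{\Cpoly}{\mathcal{C}^\infty_{\rm poly}(\R_+^\times)}
\newcommand{\Cexp}{\mathcal{C}^\infty_{\exp}(\R)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
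\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mean-periodicity and the growth of zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fesenko, Ricotta and Suzuki proved that the boundary term of a zeta function is
mean-periodic when the zeta function is a quotient of two $L$-functions of order
one, and that mean-periodicity implies the meromorphic continuation and the
functional equation. We close the gap between these two statements. The boundary
term is mean-periodic if and only if the zeta function continues meromorphically,
satisfies its functional equation and has Nevanlinna characteristic
$T(r)\le e^{o(r)}$. This growth condition can be neither dropped nor strengthened,
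even for Euler products of zeta functions of elliptic curves over the prime
fields. Indeed, small integral changes of the Frobenius traces of a CM elliptic
curve produce any prescribed growth, up to $O(r\log r)$, while preserving the
functional equations of all Dirichlet twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Hecke's correspondence, the modularity of a Fourier series is equivalent to
three properties of a Dirichlet series: continuation, functional equation and
boundedness in vertical strips. Fesenko, Ricotta and Suzuki \cite{FRS} found an
analogue for zeta functions of arithmetic schemes. These are expected to have
infinitely many poles, and modularity is replaced by mean-periodicity. The purpose
of this paper is to identify the third property in their correspondence. It is the
condition
\begin{equation}\label{eq:growth}
\log^+T(r,\cZ)=o(r)\qquad(r\to\infty),
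\end{equation}
where $T(r,\cZ)$ is the Nevanlinna characteristic of the zeta function $\cZ$. We
then show that the local structure of an arithmetic zeta function does not make
this condition redundant, and does not allow it to be improved.

\subsection{Boundary terms and the known correspondence}\label{ss:known}

Let $\cZ(s)$ be a zeta function, and let $\gamma(s)\cZ(s)$ be its completion,
which should satisfy a functional equation under $s\mapsto d+1-s$ with root number
$\eps$. Suppose for the moment that it is real on the real axis. For a large
integer $m$, let $f$ be the inverse Mellin transform of
$\Lambda_\Q(s)^m(\gamma\cZ)((d+1)s)$, where $\Lambda_\Q$ is the completed Riemann
zeta function. The \emph{boundary term} is
\[
h_{\cZ,m}(x)=f(x)-\eps x^{-1}f(x^{-1}).
\]
It is called \emph{mean-periodic} if it satisfies a non-trivial convolution
equation on $\R_+^\times$ with a rapidly decreasing kernel. The main result of
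\cite{FRS}, Theorem 5.18 there, has two parts.
\begin{itemize}
\item[(I)] Suppose that $\cZ=\mathcal L_1/\mathcal L_2$, where each
$\mathcal L_i$ is a Dirichlet series with its own functional equation, whose
completion has order one and finitely many poles, and where
$\mathcal L_2'/\mathcal L_2$ is an absolutely convergent Dirichlet series. Then
$h_{\cZ,m}$ is mean-periodic for all large $m$.
\item[(II)] If $h_{\cZ,m}$ is mean-periodic, then $\cZ$ continues meromorphically
to $\C$ and satisfies the functional equation.
\end{itemize}
The hypothesis of (I), known as the \emph{expected analytic shape}, is much
stronger than the conclusion of (II). Oliver \cite{Ol} uses the correspondence in
the same form when comparing mean-periodicity with automorphy, and we know of no
sharper version.

\subsection{Growth of zeta functions and mean-periodicity}

Our first result, Theorem \ref{thm:main}, turns the correspondence into an
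equivalence.

\smallskip
\emph{The boundary term $h_{\cZ,m}$ is mean-periodic if and only if $\cZ$
continues meromorphically to $\C$, satisfies the functional equation and satisfies
\eqref{eq:growth}.}
\smallskip

This holds for every $m$ above an explicit bound. In (I), no factorization into
$L$-functions is needed any longer, and $\cZ$ may have infinite order. In (II), one
gains a bound for $\cZ$. This bound is strong enough for the Phragm\'en--Lindel\"of
principle, so that a mean-periodic boundary term forces $\cZ$ to have order at most
one as soon as the number of its poles allows it.

\subsection{The case of zeta functions of elliptic curves}

Two simpler statements would be preferable to the one above. Is mean-periodicity
equivalent to the continuation and the functional equation alone? Is it equivalent
to the expected analytic shape? Both statements fail for general functions, by an
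example of Borichev \cite[Remark 3.1]{FRS} and by the example of a Selberg zeta
function \cite[Remark 4.9]{FRS}. These examples do not come from ordinary Dirichlet
series, and they leave open the possibility that an Euler product of arithmetic
type restores the equivalences.

Our second result, Theorem \ref{thm:deform}, excludes this. We start from an
elliptic curve $E/\Q$ with complex multiplication and replace its reductions by
elliptic curves $E'_p/\F_p$ with nearly the same numbers of points. This can be
done in such a way that the new $L$-function and all its Dirichlet twists are
meromorphic, satisfy the same functional equations as before, and have a prescribed
characteristic up to $O(r\log r)$. Among the resulting zeta functions
(Corollary \ref{cor:sharp}):
\begin{itemize}
\item some have a boundary term which is not mean-periodic;
\item some have a mean-periodic boundary term and any given order $\rho>1$, or
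exceed any given rate of growth allowed by \eqref{eq:growth};
\item some have order one and mean-periodic boundary terms for all Dirichlet
twists, but do not come from a modular form.
\end{itemize}
These are zeta functions of schemes which are only \emph{locally} of finite type
over $\Z$. For regular proper models of varieties the standard conjectures predict
the expected analytic shape. We prove no new case of those conjectures.

\subsection{Other results and related work}

Theorem \ref{thm:general} treats Mellin transforms which need not come from
Dirichlet series, and it describes all the convolution equations satisfied by a
boundary term. It is similar in spirit to the description of the non-cyclic vectors
of the backward shift by continuations of bounded type \cite{DSS}. The observation
that a Blaschke condition on the poles is necessary for mean-periodicity is
Borichev's \cite[Remark 3.1]{FRS}.

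Euler products with prescribed zeros and poles, but without a functional equation,
were constructed by Seip \cite{Se}, Bochkov and Romanov \cite{BR} and Andersson
\cite{An}. We borrow from \cite{An}, which refers to an earlier sketch by Nazarov,
the idea of matching finitely many moments by means of primes in short intervals.
Our way of passing rounding errors on to later primes is that of sigma-delta
quantization \cite{Gu}. To obtain the functional equation we combine these ideas
with an infinite product of factors, each of which is exactly symmetric.

Booker and Krishnamurthy \cite{BK} proved Weil's converse theorem with arbitrary
poles allowed for the non-trivial twists. The last item above shows that this cannot
be extended to the trivial twist, even for Euler products of degree two and order
one with integer coefficients. It also limits the use of mean-periodicity as a step
towards automorphy, a possibility raised in \cite{Ol}.

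\subsection{Organisation of the paper}

Section \ref{sec:mp} fixes the function spaces and constructs convolution kernels
whose Mellin transforms have prescribed zeros. The general criterion is proved in
Section \ref{sec:general} and applied to zeta functions in Section \ref{sec:zeta}.
Section \ref{sec:examples} contains the construction of zeta functions with
prescribed growth. Two estimates needed there are proved in
Appendix \ref{app}.

\begin{notation}
We write $s=\sigma+it$ and $\Lambda_\Q(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Vertical
strips have finite width. Zeros and poles are counted with multiplicity. A function
$\Phi(r)\ge0$ is \emph{subexponential} if $\Phi(r)=O_\eta(e^{\eta r})$ for every
$\eta>0$.
\end{notation}

\section{Mean-periodic functions}\label{sec:mp}

\subsection{The function spaces}

We use the spaces of \cite[Section 2]{FRS}. The strong Schwartz space
$\bS=\bS(\R_+^\times)$ consists of the smooth functions $v$ such that
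$x^a(x\frac{\mathrm d}{\mathrm dx})^kv$ is bounded for all $a\in\R$ and $k\ge0$.
Let $\cO$ be the space of entire functions $V$ such that $s^kV(s)$ is bounded in
every vertical strip for all $k\ge0$. The Mellin transform
$\Me(v)(s)=\int_0^\infty v(x)x^{s-1}\dd x$ is a bijection from $\bS$ onto $\cO$.

Functions of polynomial growth are identified with elements of the dual $\bS^*$ by
means of the measure $\mathrm dx/x$. For $h\in\bS^*$ put
\[
(v*h)(x)=\langle v(x/\cdot),h\rangle,\qquad \Ann(h)=\{v\in\bS: v*h=0\}.
\]
Then $h$ is \emph{$\bS^*$-mean-periodic} if $\Ann(h)\ne\{0\}$.

Let $\mathcal F_m$ be the Fr\'echet space of smooth functions on $\R$ all of whose
derivatives are $O(e^{m|t|})$, and let $\Cexp$ be the inductive limit of the
$\mathcal F_m$. An element $H$ of $\Cexp$ is mean-periodic in this space if there is
a continuous functional $\varphi\neq0$ such that
$(H*\varphi)(t)=\varphi(H(t-\cdot))$ vanishes identically. The substitution
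$x=e^{-t}$ defines the space $\Cpoly$ and mean-periodicity in it.

\begin{lemma}\label{lem:spaces}
A function $h\in\Cpoly$ is $\Cpoly$-mean-periodic if and only if it is
$\bS^*$-mean-periodic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:spaces}]
We work with $H(t)=h(e^{-t})$. Every element of $\bS$ defines a continuous
functional on each $\mathcal F_m$, which gives one implication. Conversely, let
$H*\varphi=0$ with $\varphi\ne0$. Each element of $\mathcal F_m$ is a limit in
$\mathcal F_{m+1}$ of compactly supported functions. Hence there is
$\psi\in\mathcal C_c^\infty(\R)$ with $v=\psi*\varphi\ne0$. The continuity of
$\varphi$ on $\mathcal F_m$ gives $v^{(k)}(t)=O(e^{-m|t|})$ for all $k$ and $m$, so
$v$ is a strong Schwartz function. The integrals
\[
\int_\R H(t-y)\psi(y-\cdot)\dd y,\qquad \int_\R\psi(y)H(t-y-\cdot)\dd y
\]
are equal and converge absolutely in $\mathcal F_m$ for large $m$. Applying
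$\varphi$ to them gives $H*v=\psi*(H*\varphi)=0$.
\end{proof}

We therefore say simply \emph{mean-periodic}. If $h\in\Cpoly$ is mean-periodic in
$\mathcal C(\R_+^\times)$ or in $\mathcal C^\infty(\R_+^\times)$, it is also
mean-periodic in this sense, since the duals of these two spaces consist of
compactly supported distributions.

\subsection{Background on the growth of meromorphic functions}

For $F$ meromorphic in $\C$, let $n(r,F)$ be the number of its poles in
$|s|\le r$, let $N(r,F)$ be the usual integrated counting function, and let
\[
T(r,F)=N(r,F)+\frac1{2\pi}\int_0^{2\pi}\log^+|F(re^{i\theta})|\dd\theta .
\]
For $r\ge1$ we have (see \cite[Chapter 1]{Ha})
\begin{gather*}
T(r,F_1F_2)\le T(r,F_1)+T(r,F_2),\\
T(r,F_1+F_2)\le T(r,F_1)+T(r,F_2)+\log2,\\
T(r,1/F)=T(r,F)+O_F(1),\qquad n(r,F)\le T(er,F).
\end{gather*}
If $F$ is entire, with maximum modulus $M(r,F)$, then
\begin{equation}\label{eq:TM}
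T(r,F)\le\log^+M(r,F)\le3T(2r,F).
\end{equation}
Let $\cN$ be the set of meromorphic functions whose characteristic is
subexponential. It is a field, and it contains all meromorphic functions of finite
order. Both $\cN$ and the order are invariant under affine changes of the variable
\cite[Chapter 1]{GO}.

A function is \emph{of bounded type} in a domain if it is a quotient of two bounded
holomorphic functions there.

\begin{lemma}\label{lem:type}
Let $F$ be meromorphic in $\C$ and of bounded type in every vertical strip. Let
$\Sigma$ be a vertical strip and $\eta>0$. Then
$\sum e^{-\eta|\Im\lambda|}<\infty$, where $\lambda$ runs over the poles of $F$ in
$\Sigma$. If $F$ is entire, then $\log^+|F(s)|=O(e^{\eta|t|})$ in $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:type}]
Choose $A\ge\pi/(2\eta)$ such that $|\sigma|\le A/2$ on $\Sigma$. The map
$w=\tan(\pi s/(4A))$ sends the strip $|\sigma|<A$ conformally onto the unit disc,
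and on $\Sigma$
\[
1-|w|^2=\frac{2\cos\frac{\pi\sigma}{2A}}
{\cosh\frac{\pi t}{2A}+\cos\frac{\pi\sigma}{2A}}\gg e^{-\eta|t|}.
\]
The poles of a function of bounded type in the disc satisfy the Blaschke condition
$\sum(1-|w|)<\infty$. If the function is holomorphic, then $\log^+$ of its modulus
has a harmonic majorant \cite[Chapter 2]{Du}, which is $O(1/(1-|w|))$ by Harnack's
inequality.
\end{proof}

We use the Phragm\'en--Lindel\"of principle in the following form. Let $F$ be
holomorphic on a closed vertical strip or half-strip and bounded on its boundary. If
$\log^+|F(s)|=O_\eta(e^{\eta|t|})$ for every $\eta>0$, then $F$ is bounded.

\subsection{Kernels with prescribed zeros}

In \cite{FRS} the kernel of the convolution equation is obtained from the
denominator $\mathcal L_2$. The next proposition produces a kernel from the poles
alone.

\begin{proposition}\label{prop:kernel}
Let $\mathcal P$ be a multiset contained in a vertical strip, and suppose that
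$n(r)=\#\{\lambda\in\mathcal P:|\lambda|\le r\}$ is subexponential. Then there is a
non-zero $V\in\cO\cap\cN$ which vanishes on $\mathcal P$, with multiplicities.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Put
\[
V_0(s)=\prod_{\lambda\in\mathcal P}\bigl(1-e^{(s-\lambda)^2}\bigr).
\]
Let $r\ge1$ exceed all the $|\Re\lambda|$, and let $|s|\le r$. Then
$\Re(s-\lambda)^2\le4r^2-(t-\Im\lambda)^2$, and this is at most
$-(\Im\lambda)^2/2$ when $|\Im\lambda|>6r$. So the product converges absolutely and
locally uniformly to a non-zero entire function, and
$\log^+M(r,V_0)\le5r^2n(7r)+O(1)$. In particular the increasing function
\[
\Phi(r)=\log^+M(2r,V_0)+r^2
\]
is subexponential. Let $k_n$ be the least positive integer with
$e^{2k_n}\ge2\Phi(e(n+1))$. The sequence $(k_n)$ is non-decreasing and $k_n=o(n)$.
Put
\[
g(s)=\sum_{n\ge1}\Bigl(-\frac{s^2}{n^2}\Bigr)^{k_n}.
\]
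Let $|s|=r\ge1$. The terms with $n>r$ contribute $O(r)$. For any $\eta>0$ we have
$k_n\le\eta n+C_\eta$, and $n\log(r/n)\le r/e$. Hence each term with $n\le r$ has
modulus at most $e^{\eta r}r^{2C_\eta}$. Thus $g$ is entire, $M(r,g)$ is
subexponential, and $V=V_0e^{-g}$ belongs to $\cN$.

Now let $|\sigma|\le A$ and let $|t|$ be large. We have
$|\arg(-s^2)|\le2A/|t|$, and $k_n=o(|t|)$ uniformly for $n\le|s|$. So the real part
of each term with $n\le|s|$ is at least half of its modulus. Keeping among these
only the term $n=\lfloor|t|/e\rfloor$, we find
\[
\Re g(s)\ge\tfrac12e^{2k_n}-O(|t|)\ge\Phi(|t|)-O(|t|).
\]
Therefore $|V(s)|\le\exp(-t^2+O(|t|))$, and $V\in\cO$.
\end{proof}

\section{Mean-periodicity and growth of Mellin transforms}\label{sec:general}

\subsection{The general setting}

Fix $c>1/2$ and $\eps\in\C$ with $|\eps|=1$. Let $Z_1$ and $Z_2$ be holomorphic on
the half-plane $\sigma\ge c$, with at most polynomial growth in each strip
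$c\le\sigma\le b$. Their \emph{boundary term} is the element $h$ of $\bS^*$ defined
by
\begin{multline}\label{eq:h}
(v*h)(x)=\frac1{2\pi i}\int_{(c)}\Me(v)(s)Z_1(s)x^{-s}\dd s\\
-\frac{\eps}{2\pi i}\int_{(1-c)}\Me(v)(s)Z_2(1-s)x^{-s}\dd s\qquad(v\in\bS).
\end{multline}
If the $Z_i$ are integrable on $\sigma=c$, with inverse Mellin transforms $f_i$,
then
\[
h(x)=f_1(x)-\eps x^{-1}f_2(x^{-1}).
\]
If they decrease rapidly on that line, then $h\in\Cpoly$.

A \emph{continuation} of the pair $(Z_1,Z_2)$ is a meromorphic function $Z$ on $\C$
such that
\[
Z(s)=Z_1(s)\quad(\sigma\ge c),\qquad Z(s)=\eps Z_2(1-s)\quad(\sigma\le1-c).
\]
Its existence expresses both the meromorphic continuation and the functional
equation.

\subsection{The criterion}

\begin{theorem}\label{thm:general}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The boundary term $h$ is $\bS^*$-mean-periodic.
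\item[(b)] The pair $(Z_1,Z_2)$ has a continuation $Z$ which is of bounded type in
every vertical strip.
\end{itemize}
If $\log^+|Z_i(s)|=O(|s|^A)$ in $\sigma\ge c$ for some $A$ and $i=1,2$, they are
also equivalent to the following one.
\begin{itemize}
\item[(c)] The pair $(Z_1,Z_2)$ has a continuation $Z$ which belongs to $\cN$.
\end{itemize}
When {\rm(a)} holds, $\Ann(h)=\{v\in\bS:\Me(v)Z\text{ is entire}\}$.
\end{theorem}

\begin{remark}
The passage between convolution equations and functional equations in the proof is
Hecke's argument, which is used in \cite[Theorem 4.7]{FRS} for a function already
given as a quotient of entire functions which decay in vertical strips. The new point
is that Proposition \ref{prop:kernel} supplies such a quotient.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a)$\Rightarrow$(b). Let $v\in\Ann(h)$ be non-zero and let $V=\Me(v)$. The two terms
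on the right of \eqref{eq:h} cancel; call the first one $u(x)$. Moving the first
contour to the right and the second one to the left, we get
$(x\frac{\mathrm d}{\mathrm dx})^ku=O(x^{-b})$ for every $k\ge0$, every $b\ge c$
and every $b\le1-c$. Hence $u\in\bS$ and $U=\Me(u)\in\cO$. By Mellin inversion,
$U=VZ_1$ for $\sigma\ge c$ and $U(s)=\eps V(s)Z_2(1-s)$ for $\sigma\le1-c$. So
$Z=U/V$ is a continuation which satisfies (b), and $VZ$ is entire.

(b) or (c)$\Rightarrow$(a). The poles of $Z$ lie in the strip
$\Sigma=\{1-c\le\sigma\le c\}$. Their counting function is subexponential, by
Lemma \ref{lem:type} in case (b) and by $n(r,Z)\le T(er,Z)$ in case (c).
Proposition \ref{prop:kernel} gives a non-zero $V\in\cO\cap\cN$ such that $U=VZ$ is
entire. Then
\begin{equation}\label{eq:PL}
\log^+|U(s)|=O_\eta(e^{\eta|t|})\qquad(s\in\Sigma,\ \eta>0),
\end{equation}
by Lemma \ref{lem:type} in case (b) and by \eqref{eq:TM} in case (c). For each $k$,
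the function $s^kU(s)$ is bounded in the strips $c\le\sigma\le b$ and
$1-b\le\sigma\le1-c$. By \eqref{eq:PL} and the Phragm\'en--Lindel\"of principle it is
bounded in $\Sigma$ too. Thus $U\in\cO$, and Cauchy's theorem shows that
\eqref{eq:h} vanishes for $v=\Me^{-1}(V)$.

In case (b) this argument applies to every $V\in\cO$ for which $VZ$ is entire.
Together with the first paragraph, this proves the formula for $\Ann(h)$.

(b)$\Rightarrow$(c). Take $V\in\cO\cap\cN$ and $U=VZ$ as above. The function $U$ is
bounded in $\Sigma$, and outside $\Sigma$ we have
$\log^+|U(s)|\le\log^+M(|s|,V)+O((1+|s|)^A)$. By \eqref{eq:TM}, $U\in\cN$, and
therefore $Z=U/V\in\cN$.
\end{proof}

\section{Zeta functions of arithmetic schemes and their growth}\label{sec:zeta}

\subsection{The exact correspondence}

Let $\cZ(s)$ be a Dirichlet series, or a quotient of two Dirichlet series,
absolutely convergent in some half-plane. The zeta function of any scheme of finite
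type over $\Z$ is an example. Let $d\ge0$ be an integer, let $|\eps|=1$, and put
\[
\Lambda_\cZ(s)=\gamma(s)\cZ(s),\qquad
\gamma(s)=\mathfrak q^{s/2}\prod_{j=1}^{k}\Gamma(\lambda_js+\mu_j)^{e_j},
\]
where $\mathfrak q>0$, $\lambda_j>0$, $\mu_j\in\C$ and $e_j=\pm1$. For an integer
\[
m>m_0:=-2(d+1)\sum_{j=1}^ke_j\lambda_j
\]
define
\begin{equation}\label{eq:Z12}
Z_1(s)=\Lambda_\Q(s)^m\Lambda_\cZ((d+1)s),\qquad Z_2(s)=\overline{Z_1(\bar s)}.
\end{equation}
Far to the right a Dirichlet series is dominated by its first non-zero term. Hence,
by Stirling's formula, for large $c$ the $Z_i$ are holomorphic in $\sigma\ge c$ and
satisfy
\begin{equation}\label{eq:stirling}
\log^+|Z_i(s)|=O(|s|\log|s|)\qquad(\sigma\ge c).
\end{equation}
In each strip $c\le\sigma\le b$ they are
$O\bigl((1+|t|)^{O(1)}e^{-\pi(m-m_0)|t|/4}\bigr)$. Their boundary term therefore lies
in $\Cpoly$. It is the function $h_{\cZ,m}$ of \cite[Theorem 5.18]{FRS}.

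\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The function $h_{\cZ,m}$ is mean-periodic for some $m>m_0$.
\item[(ii)] The function $h_{\cZ,m}$ is mean-periodic for every $m>m_0$.
\item[(iii)] The function $\cZ$ continues meromorphically to $\C$ and satisfies
\[
\Lambda_\cZ(s)=\eps\,\overline{\Lambda_\cZ(d+1-\bar s)}
\qquad\text{and}\qquad\log^+T(r,\cZ)=o(r).
\]
\end{itemize}
Suppose that they hold, and let $\rho\ge1$. Then $\cZ$ has order at most $\rho$ if
and only if $n(r,\cZ)=O_\eta(r^{\rho+\eta})$ for every $\eta>0$.
\end{theorem}

\begin{remark}
A function of the expected analytic shape has order at most one, so
Theorem \ref{thm:main} contains statement (I) of Section \ref{ss:known}. Statement
(II) is contained in Theorem \ref{thm:general}. Since $\cN$ is a field, the non-zero
completed zeta functions which have a given $d$ and a mean-periodic boundary term
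form a group under multiplication.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Lambda_\Q(s)=\Lambda_\Q(1-s)$, the pair \eqref{eq:Z12} has a continuation
$Z$ if and only if $\cZ$ is meromorphic and satisfies the functional equation in
(iii). Since $\Lambda_\Q$ and $\gamma$ have order at most one, $Z\in\cN$ if and only
if $\cZ\in\cN$. The equivalences now follow from \eqref{eq:stirling},
Theorem \ref{thm:general} and Lemma \ref{lem:spaces}.

In the last assertion the condition on the poles is clearly necessary. Assume it.
The poles of $Z$ obey the same bound, so their canonical product $P$ has order at
most $\rho$. The function $F=PZ$ is entire and lies in $\cN$. Let $\rho'>\rho$. By
\eqref{eq:stirling}, $\log^+|F(s)|=O(1+|s|^{\rho'})$ for $\sigma\ge c$ and for
$\sigma\le1-c$. In the half-strips $1-c\le\sigma\le c$, $\pm t\ge1$ we have
$\Re(\mp is)^{\rho'}\sim|t|^{\rho'}$. So for large $C$ the function
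$F(s)\exp(-C(\mp is)^{\rho'})$ is bounded on their boundaries. By \eqref{eq:TM} and
the Phragm\'en--Lindel\"of principle it is bounded inside. Thus $F$ has order at most
$\rho$, and so have $Z$ and $\cZ$.
\end{proof}

\subsection{Hasse--Weil zeta functions of elliptic curves}

Let $E$ be an elliptic curve of conductor $\mathfrak q_E$ over a number field $\K$
with $r_1$ real and $r_2$ complex places. Let $\Lambda_\K(s)$ and $\Lambda(E,s)$ be
the completions of $\zeta_\K(s)$ and $L(E,s)$, let $\omega_E=\pm1$ be the expected
root number, and let $\zeta_E(s)=\zeta_\K(s)\zeta_\K(s-1)/L(E,s)$. By
\cite[Section 5.3]{FRS}, the function
$Z_E(s)=\Lambda_\K(s)\mathrm N(\mathfrak q_E)^{-s}\zeta_E(2s)$ satisfies
\begin{equation}\label{eq:ZE}
Z_E(s)=C_\K\,(2s-1)^{r_1+r_2}\,
\frac{\Lambda_\K(s)\Lambda_\K(2s)\Lambda_\K(2s-1)}{\Lambda(E,2s)}
\end{equation}
with a constant $C_\K\ne0$. Let $h_E$ be the boundary term of the pair $(Z_E,Z_E)$
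with $\eps=(-1)^{r_1+r_2}\omega_E$. The following is the exact form of
\cite[Theorem 5.6]{FRS}.

\begin{corollary}\label{cor:elliptic}
The function $h_E$ is mean-periodic if and only if $\Lambda(E,s)$ continues to an
element of $\cN$ which satisfies $\Lambda(E,s)=\omega_E\Lambda(E,2-s)$. If $h_E$ is
mean-periodic and $\Lambda(E,s)$ has only finitely many poles, then $\Lambda(E,s)$
has order one.
\end{corollary}

\begin{remark}
For a regular model $\mathcal E$ of $E$, the function $Z_{\mathcal E}$ of
\cite[Section 5.4]{FRS} differs from $Z_E$ by a factor of finite order with a known
functional equation. Hence, by Theorem \ref{thm:general}, the two mean-periodicity
hypotheses Mp-HW$(\K)$ and Mp-H$(\K)$ of that paper are equivalent.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The function $Z_E$ satisfies \eqref{eq:stirling} and decays exponentially on vertical
lines far to the right. By \eqref{eq:ZE}, the product $Z_E(s)\Lambda(E,2s)$ is
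meromorphic of order one, and $s\mapsto1-s$ multiplies it by $(-1)^{r_1+r_2}$. So the
first assertion follows from Theorem \ref{thm:general}. For the second, apply
Theorem \ref{thm:main} to $\cZ=L(E,s)$ with $d=1$ and $\rho=1$. The order is not
smaller than one because of the gamma factor.
\end{proof}

\section{Examples of zeta functions with prescribed growth}\label{sec:examples}

\subsection{Deformations of an elliptic curve}

Throughout this section $E$ is an elliptic curve over $\Q$ with complex
multiplication and conductor $q_E$. For $p\nmid q_E$ put $a_p=p+1-\#E(\F_p)$. The
letter $\chi$ denotes a primitive Dirichlet character. The twisted $L$-function
$L(E,\chi,s)$ is entire of order one and has a functional equation relating it to
$L(E,\bar\chi,2-s)$. Its Euler factor at $p\nmid q_E$ is
\[
\bigl(1-a_p\chi(p)p^{-s}+\chi(p)^2p^{1-2s}\bigr)^{-1}.
\]

\begin{definition}
A \emph{deformation} of $E$ is a family $E'=(E'_p)_{p\nmid q_E}$ of elliptic curves
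$E'_p/\F_p$. The function $L(E',\chi,s)$ is obtained from $L(E,\chi,s)$ by replacing
$a_p$ with $a'_p=p+1-\#E'_p(\F_p)$ for all $p\nmid q_E$. We omit $\chi$ when it is
trivial.
\end{definition}

By Deuring's theorem \cite{De}, every sequence of integers with $|a'_p|<2\sqrt p$
comes from a deformation. The disjoint union of the $E'_p$ and of the bad fibres of
the minimal Weierstrass model of $E$ is a scheme locally of finite type over $\Z$.
Its zeta function is
\[
\zeta_{E'}(s)=\zeta(s)\zeta(s-1)/L(E',s).
\]
We define $h_{E'}$ in the same way as $h_E$, with the conductor and the sign of $E$.
Corollary \ref{cor:elliptic} holds for $E'$ with the same proof.

For a sequence $\beta$ of real numbers $1\le\beta_1<\beta_2<\cdots$ tending to
infinity, put
\[
N_\beta(r)=2\sum_{\beta_n\le r}\log(r/\beta_n).
\]

\begin{theorem}\label{thm:deform}
Let $0<\delta\le1/20$. There is a constant $C$ such that, for every $X>0$ and every
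sequence $\beta$ as above, $E$ has a deformation $E'$ with the following properties.
\begin{enumerate}
\item We have $a'_p=a_p$ for $p\le X$, and $|a'_p-a_p|\le p^{3\delta}$ for all
$p\nmid q_E$.
\item For every $\chi$, the function
\[
G(z,\chi)=L(E',\chi,1+z)/L(E,\chi,1+z)
\]
continues meromorphically to $\C$, has no zeros or poles in $|\Re z|\ge\delta$, and
satisfies $G(z,\chi)=G(-z,\bar\chi)$. In particular $L(E',\chi,s)$ satisfies the same
functional equation as $L(E,\chi,s)$.
\item For every $\chi$ and all sufficiently large $r$, the function
$G=G(\cdot,\chi)$ satisfies
\[
N_\beta(r)-Cr\log r\le N(r,G)\le T(r,G)\le N_\beta(r)+Cr\log r.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Each of the following occurs for some deformation $E'$ with properties {\rm(1)} and
{\rm(2)}.
\begin{itemize}
\item[(i)] The function $h_{E'}$ is not mean-periodic.
\item[(ii)] The function $h_{E'}$ is mean-periodic and $\zeta_{E'}$ has a given order
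$\rho>1$. In particular $\zeta_{E'}$ is not of the expected analytic shape.
\item[(iii)] The function $h_{E'}$ is mean-periodic and
$T(r,\zeta_{E'}(1+\cdot))\ge\Phi(r)$ for large $r$, where $\Phi$ is a given
subexponential function.
\item[(iv)] For every $\chi$, the functions $L(E',\chi,s)^{\pm1}$ have order at most
one and mean-periodic boundary terms, but $L(E',s)$ has infinitely many poles. In
particular it is not the $L$-function of a modular form.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The characteristics of $\zeta$ and of $L(E,\chi,s)$ are $O(r\log r)$. By (3), those
of $\zeta_{E'}(1+z)$ and of $L(E',\chi,1+z)$ are $N_\beta(r)+O(r\log r)$. By
Corollary \ref{cor:elliptic} and Theorem \ref{thm:main}, the boundary terms in
question are therefore mean-periodic exactly when $N_\beta$ is subexponential.

For (i) take $\beta_n=\log(n+2)$, so that $N_\beta(r)\ge e^{r/e}$ for large $r$. For
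(ii) take $\beta_n=n^{1/\rho}$. For (iii) we may assume that $\Phi$ is increasing and
$\Phi(r)\ge r^2$. Place $\lceil\Phi(e(k+2))\rceil$ points of $\beta$ in $[k,k+1)$ for
each $k\ge1$. Then $N_\beta$ is subexponential and $N_\beta(r)\ge2\Phi(r)$ for large
$r$. For (iv) take $\beta_n=1+n/(K\log(n+2))$, so that $N_\beta(r)\sim2Kr\log r$. If
$L(E',s)$ had finitely many poles, then for the trivial character we would have
$N(r,G)\le T(r,L(E,1+\cdot))+O(\log r)$. This contradicts (3) when $K$ is large.
\end{proof}

The rest of the section is devoted to Theorem \ref{thm:deform}. We start from an even
function with poles at the points $\pm i\beta_n$, and multiply it by infinitely many
symmetric factors. Each factor corrects the logarithm of the product on one range of
frequencies, so that it agrees there with the logarithm of an Euler product. The
integers $a'_p$ are chosen so that the factor has no poles of small height. This makes
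the product converge in the whole plane.

\subsection{An algebra of measures}

Let $\cU=\prod_\ell\Z_\ell^\times$. We identify its continuous characters with the
primitive Dirichlet characters. Let $\cA$ be the commutative Banach algebra, under
convolution, of real Radon measures $\mu$ on $[0,\infty)\times\cU$ with
\[
\|\mu\|=\int e^{-\delta u}\dd|\mu|(u,y)<\infty.
\]
The unweighted total variation is denoted by $\|\mu\|_0$. Let $\be_a$ be the unit
mass at $(a,1)$; we write $1$ for $\be_0$. The transform
\[
\hat\mu(z,\chi)=\int e^{-zu}\chi(y)\dd\mu(u,y)
\]
is multiplicative, and $|\hat\mu(z,\chi)|\le\|\mu\|$ for $\Re z\ge\delta$.

For a prime $p$, let $[p]$ be the probability measure on $\{\log p\}\times\cU$ whose
component in $\Z_\ell^\times$ is the unit mass at $p$ for $\ell\ne p$ and the Haar
measure for $\ell=p$. Its transform is $\chi(p)p^{-z}$ for every $\chi$, including
those ramified at $p$.

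Call a prime $p\nmid q_E$ \emph{flexible} if $|a_p|<2\sqrt p-p^{1/4}$. Let $t_k(a)$
be the sum of the $k$-th powers of the roots of $Y^2-aY+p$. For a flexible prime
$p>100$ and an integer $b$ with $|b|\le p^{3\delta}$, we have $|a_p+b|<2\sqrt p$, and
we put
\[
\ell_p(b)=\sum_{k\ge1}\frac{t_k(a_p+b)-t_k(a_p)}{kp^k}\,[p]^k .
\]
When $a'_p=a_p+b$, the transform of $\ell_p(b)$ is the logarithm of the Euler factor
of $G(z,\chi)$ at $p$. We have $t_k(2\sqrt p\cos\theta)=2p^{k/2}\cos k\theta$, so that
$|t_k'|\le k^2p^{(k-1)/2}$ on $[-2\sqrt p,2\sqrt p]$. Hence
\begin{equation}\label{eq:higher}
\Bigl\|\ell_p(b)-\frac bp[p]\Bigr\|
\le\frac{|b|}{p^{1+\delta}}\sum_{k\ge2}kp^{-(k-1)/2}
\le\frac{3}{\sqrt p}\cdot\frac{|b|}{p^{1+\delta}}.
\end{equation}

Let $u_0>\log X$ be sufficiently large in terms of $E$ and $\delta$; this is assumed
in all the estimates below. For $j\ge0$ put
\begin{gather*}
u_j=2^ju_0,\qquad I_j=[u_j,u_{j+1}),\qquad P_j=8u_j,\qquad
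D_j=\lceil e^{\delta u_j/4}\rceil,\\
\Omega_j=\frac{2\pi(D_j+\frac12)}{P_j},\qquad
\theta_j=\sum_{\log p\in I_j}p^{-1-\delta},
\end{gather*}
and let $Q_j$ be the largest factorial not exceeding $u_j$. Note that
$\Omega_j\ge e^{\delta u_j/8}\ge2\sqrt{u_j}$.

\begin{definition}
For compactly supported $\mu,\nu\in\cA$ we write $\mu\equiv_j\nu$ if
\[
\hat\mu(2\pi in/P_j,\chi)=\hat\nu(2\pi in/P_j,\chi)
\]
for all integers $|n|\le D_j$ and all $\chi$ of conductor dividing $Q_j$.
\end{definition}

Equivalently, $\mu$ and $\nu$ agree on the space $\mathcal W_j$ of real functions
$W(u,y)$ which depend on $y$ only modulo $Q_j$, and which are trigonometric
polynomials of degree at most $D_j$ in $2\pi u/P_j$.

\subsection{Symmetric factors}

Let $F\in\cA$ be supported in $u_j\le u\le u_{j+1}+1$, and let $\check F$ be its image
under $(u,y)\mapsto(-u,y^{-1})$. Define
\begin{equation}\label{eq:H}
H=\sum_{n\ge0}\be_{nP_j}*\bigl(F-\be_{P_j}*\check F\bigr),
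\end{equation}
so that
\begin{equation}\label{eq:Hhat}
\hat H(z,\chi)=\frac{\hat F(z,\chi)-e^{-P_jz}\hat F(-z,\bar\chi)}{1-e^{-P_jz}}.
\end{equation}
This function is meromorphic in $\C$, and $\hat H(z,\chi)=\hat H(-z,\bar\chi)$.

\begin{lemma}\label{lem:factor}
Suppose that $\|F\|\le1$.
\begin{enumerate}
\item The measure $H-F$ is supported in $u\ge u_{j+1}$, and
$\|H-F\|\le e^{-\delta u_j}\|F\|$.
\item We have $T(r,1+\hat H(\cdot,\chi))=O(u_jr)$ for $r\ge1$, with an absolute
constant.
\item If $F\equiv_j0$ and the conductor of $\chi$ divides $Q_j$, then
$\hat H(z,\chi)$ is holomorphic for $|\Im z|\le\Omega_j/2$, and
$|\hat H(z,\chi)|\le3\|F\|$ there.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
(1) The reflection $u\mapsto P_j-u$ moves each point of the support of $F$ to the
right by at least $4u_j-2$. This gives the statement about the support, and
\[
\|H-F\|\le\frac{e^{-\delta P_j}+e^{-\delta(4u_j-2)}}{1-e^{-\delta P_j}}\|F\|
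\le e^{-\delta u_j}\|F\|.
\]

(2) The numerator in \eqref{eq:Hhat} is the transform of a measure supported in
$0\le u\le P_j$, whose total variation is at most
\begin{equation}\label{eq:TV}
2\|F\|_0\le2e^{\delta(2u_j+1)}\|F\|\le e^{u_j}\|F\|.
\end{equation}
So its characteristic is at most $P_jr+u_j$. Moreover
$T(r,(1-e^{-P_jz})^{-1})\le T(P_jr,(1-e^{-z})^{-1})=O(P_jr)$.

(3) For $|\Re z|\ge\delta$ we have $|\hat H|\le\|H\|\le2\|F\|$, by (1) and the
symmetry. Consider the rectangle $|\Re z|\le\delta$, $|\Im z|\le\Omega_j$. The zeros
of the denominator in it are simple and lie at the points $2\pi in/P_j$ with
$|n|\le D_j$. The numerator vanishes at these points, so $\hat H$ is holomorphic in
the rectangle. On the horizontal sides $e^{-P_jz}$ is negative. By \eqref{eq:TV} we
have $|\hat H|\le e^{u_j}\|F\|$ on their right halves, and by symmetry also on their
left halves. Let $z_0$ be a point of the rectangle with $|\Im z_0|\le\Omega_j/2$. The
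maximum principle for $\hat H(z,\chi)e^{(z-z_0)^2}$ gives
\[
|\hat H(z_0,\chi)|\le e^{4\delta^2}\max\bigl(2,e^{u_j-\Omega_j^2/4}\bigr)\|F\|
\le3\|F\|.\qedhere
\]
\end{proof}

\subsection{Integral coefficients on the primes}

Fix $j$. Divide $[u_j,\infty)$ into consecutive half-open \emph{cells} of length
$\tau=u_j/(210D_j^3)$. A \emph{window} is a union of $210D_j^2$ consecutive cells, the
first of which lies in $I_j$. A window has length $u_j/D_j\le1$, and $I_j$ is a
disjoint union of $D_j$ windows.

\begin{lemma}\label{lem:transfer}
Let $J$ be a window and let $\mu\in\cA$ be carried by $J\times\cU$. There are real
numbers $x_p$, indexed by the flexible primes such that $\log p$ lies in $J$ but not
in its first cell, for which
\[
\mu\equiv_j\sum_px_p[p],\qquad\sum_p|x_p|\le2\|\mu\|_0,\qquad
|x_p|\le2\|\mu\|_0\,p^{\delta-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
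Let $\mathfrak c=[u,u+\tau)$ be a cell of $J$ other than the first, and let $a$ be a
reduced class modulo $Q_j$. Put $x=e^u$. Then $Q_j\le\log x$ and
$x^{-3\delta/4}\le\tau\le\log2$. By Lemma \ref{lem:primes}, the number of flexible
primes $p\equiv a\pmod{Q_j}$ with $\log p\in\mathfrak c$ is at least
\begin{equation}\label{eq:count}
\frac{x^{1-3\delta/4}}{3\log^2x}\ge(2x)^{1-\delta}.
\end{equation}
All these primes are smaller than $2x$. Let $\pi_{\mathfrak c,a}$ be the average of
$[p]$ over them. They do not divide $Q_j$, so $\pi_{\mathfrak c,a}$ is a probability
measure on the set where $u\in\mathfrak c$ and $y\equiv a\pmod{Q_j}$.

Let $W\in\mathcal W_j$ and let $A$ be the supremum of $|W|$ on $J\times\cU$. In the
variable $2\pi u/P_j$ the window has length $\pi/(4D_j)$. So Lemma \ref{lem:markov}
gives $|\partial W/\partial u|\le52A/(210\tau)$ on $J\times\cU$. Each point of $J$ is
within $2\tau$ of all the points of some cell $\mathfrak c$ other than the first.
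Hence each value of $W$ on $J\times\cU$ is within $A/2$ of some
$\int W\dd\pi_{\mathfrak c,a}$. It follows that
\[
\Bigl|\int W\dd\mu\Bigr|\le\|\mu\|_0A
\le2\|\mu\|_0\max_{\mathfrak c,a}\Bigl|\int W\dd\pi_{\mathfrak c,a}\Bigr|.
\]
By the Hahn--Banach theorem there are real $x_{\mathfrak c,a}$ with
$\sum|x_{\mathfrak c,a}|\le2\|\mu\|_0$ and
$\mu\equiv_j\sum x_{\mathfrak c,a}\pi_{\mathfrak c,a}$. The bound for the individual
$x_p$ follows from \eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:round}
Let $\mu\in\cA$ be carried by $I_j\times\cU$, with $\|\mu\|\le1$. There are integers
$b_p$, indexed by the flexible primes with $\log p\in I_j$, and a measure
$\nu\in\cA$ supported in $u_{j+1}\le u\le u_{j+1}+1$, such that
\[
\mu\equiv_j\sum_p\frac{b_p}p[p]+\nu
\]
and
\[
|b_p|\le p^{3\delta},\qquad
\sum_p\frac{|b_p|}{p^{1+\delta}}\le3\|\mu\|+2\theta_j,\qquad\|\nu\|\le\theta_j .
\]
\end{proposition}

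\begin{proof}[Proof of Proposition \ref{prop:round}]
Split $I_j$ into $D_j$ windows and apply Lemma \ref{lem:transfer} to the restriction
of $\mu$ to each of them. This gives $\mu\equiv_j\sum x_p[p]$, where the sum has norm
at most $2e^\delta\|\mu\|\le3\|\mu\|$.

Now run through the flexible primes with $\log p\in I_j$ in increasing order. When $p$
is reached, let $y_p$ be the current coefficient of $[p]$, and let $b_p$ be an integer
nearest to $py_p$. The excess $(y_p-b_p/p)[p]$ has total variation at most $1/(2p)$.
Replace it by the measure given by Lemma \ref{lem:transfer} for the window whose first
cell contains $\log p$. That measure involves only primes between $p$ and $ep$, other
than $p$ itself. It has total variation at most $1/p$ and norm at most
$p^{-1-\delta}$.

At the end we have $\mu\equiv_j\sum(b_p/p)[p]+\nu$, where $\nu$ consists of the mass
which has been moved beyond $I_j$. The measures added have total norm at most
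$\theta_j$, and the excesses removed have total norm at most $\theta_j/2$. This gives
the last two bounds.

For the first bound, the restriction of $\mu$ to the window containing $\log p$ has
total variation at most $(ep)^\delta$. By Lemma \ref{lem:transfer},
\[
|y_p|\le p^{\delta-1}\Bigl(2(ep)^\delta+\sum_{p/e\le q<p}\frac1q\Bigr)
\le5p^{2\delta-1}.
\]
Hence $|b_p|\le5p^{2\delta}+\frac12\le p^{3\delta}$.
\end{proof}

\subsection{The infinite product}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
\emph{The first factor.} Put
\[
S(z)=\sum_{n\ge1}\frac{2^{-n}}{z^2+\beta_n^2},\qquad
B(z)=1+\frac{S(z)}{\cosh u_0z}.
\]
These are even meromorphic functions, and $N(r,S)=N_\beta(r)$. The mean of
$|z^2+\beta_n^2|^{-1/3}$ over the circle $|z|=r$ is bounded uniformly in $n$ and
$r\ge1$. So the mean of $|S|^{1/3}$, and with it the mean of $\log^+|S|$, is bounded.
Therefore
\begin{equation}\label{eq:B}
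N_\beta(r)\le N(r,B)\le T(r,B)\le N_\beta(r)+O(u_0r).
\end{equation}
The function $S$ is the transform of the measure on $[0,\infty)\times\{1\}$ with
density $\sum2^{-n}\beta_n^{-1}\sin\beta_nu$, whose norm is at most $1/\delta$. The
function $1/\cosh u_0z$ is the transform of $2\sum_{n\ge0}(-1)^n\be_{(2n+1)u_0}$. Thus
$B-1$ is, for every $\chi$, the transform of a measure $H_*$ supported in $u\ge u_0$,
with $\|H_*\|\le3\delta^{-1}e^{-\delta u_0}$. Put $R_0=\log(1+H_*)$, the logarithm
being defined by its power series in $\cA$. As $u_0$ is large,
\begin{equation}\label{eq:small}
\|R_0\|+2\sum_{j\ge0}\theta_j\le\frac1{300}.
\end{equation}

\emph{The induction.} Suppose that $R_j\in\cA$ is supported in $u\ge u_j$ and that
$\|R_j\|\le\|R_0\|+2\sum_{i<j}\theta_i$. Let $\mu_j$ be the restriction of $R_j$ to
$I_j\times\cU$. Proposition \ref{prop:round}, applied to $\mu_j$, gives integers $b_p$
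and a measure $\nu_j$. Put
\[
F_j=\sum_{\log p\in I_j}\frac{b_p}p[p]+\nu_j-\mu_j,
\]
where sums over $p$ are from now on restricted to flexible primes. Then
$F_j\equiv_j0$ and
\begin{equation}\label{eq:F}
\|F_j\|\le4\|\mu_j\|+3\theta_j\le\frac7{300}.
\end{equation}
Let $H_j$ be attached to $F_j$ by \eqref{eq:H}, and define
\begin{equation}\label{eq:R}
R_{j+1}=R_j+\log(1+H_j)-\sum_{\log p\in I_j}\ell_p(b_p).
\end{equation}
By the definition of $F_j$,
\begin{multline*}
R_{j+1}=(R_j-\mu_j)+\nu_j+(H_j-F_j)+\bigl(\log(1+H_j)-H_j\bigr)\\
-\sum_{\log p\in I_j}\Bigl(\ell_p(b_p)-\frac{b_p}p[p]\Bigr).
\end{multline*}
All five terms are supported in $u\ge u_{j+1}=2u_j$. For the last two, this is because
they are sums of products of at least two measures supported in $u\ge u_j$.

The first term has norm $\|R_j\|-\|\mu_j\|$, and the second has norm at most
$\theta_j$. The fourth has norm at most
$\|H_j\|^2\le4\|F_j\|^2\le\|F_j\|/10$. By Lemma \ref{lem:factor}(1) and
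\eqref{eq:higher}, the last three terms together have norm at most
\[
\Bigl(e^{-\delta u_0}+\frac1{10}+3e^{-u_0/2}\Bigr)\bigl(4\|\mu_j\|+3\theta_j\bigr)
\le\frac18\bigl(4\|\mu_j\|+3\theta_j\bigr).
\]
Consequently
\begin{equation}\label{eq:step}
\|R_{j+1}\|\le\|R_j\|-\tfrac12\|\mu_j\|+2\theta_j,
\end{equation}
and the induction continues.

\emph{The Euler product.} Put $a'_p=a_p+b_p$ for the flexible primes $p\ge e^{u_0}$,
and $a'_p=a_p$ for the other primes $p\nmid q_E$. These integers define a deformation
with property (1). Summing \eqref{eq:step} gives $\sum\|\mu_j\|<\infty$. Hence
$\sum\|F_j\|$, $\sum\|H_j\|$ and $\sum\|\ell_p(b_p)\|$ are finite, and $R_j$ converges
in $\cA$ by \eqref{eq:R}. The limit is supported in $u\ge u_j$ for every $j$, so it is
zero. Thus
\[
\sum_p\ell_p(b_p)=\log(1+H_*)+\sum_{j\ge0}\log(1+H_j).
\]
Taking transforms and exponentiating, we obtain
\begin{equation}\label{eq:product}
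G(z,\chi)=B(z)\Pi(z,\chi),\qquad
\Pi(z,\chi)=\prod_{j\ge0}\bigl(1+\hat H_j(z,\chi)\bigr),
\end{equation}
for $\Re z\ge\delta$. In this half-plane the Euler product of $G$ converges absolutely
and does not vanish.

\emph{Continuation and growth.} Fix $\chi$. Its conductor divides $Q_j$ for all
$j\ge j_0$, say. Since $\Omega_j\to\infty$ and $\sum\|F_j\|<\infty$,
Lemma \ref{lem:factor}(3) shows that $\Pi$ converges to a meromorphic function on
$\C$. Every factor in \eqref{eq:product} is invariant under
$(z,\chi)\mapsto(-z,\bar\chi)$. This proves (2).

Let $r$ be large. The product of the factors with $j\ge j_0$ and $\Omega_j\ge2r$ is
holomorphic in $|z|\le r$, and bounded there by $\exp(3\sum\|F_j\|)$. The remaining
indices satisfy $u_j\le8\delta^{-1}\log2r$, so the sum of the corresponding $u_j$ is at
most $16\delta^{-1}\log2r$. By Lemma \ref{lem:factor}(2),
\[
T(r,\Pi)=O(\delta^{-1}r\log r)
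\]
with an absolute constant. Finally, $T(r,G)\le T(r,B)+T(r,\Pi)$ and
\[
N(r,B)\le N(r,G)+N(r,1/\Pi)\le N(r,G)+T(r,\Pi)+O(1).
\]
Together with \eqref{eq:B}, these inequalities prove (3).
\end{proof}

\appendix

\section{Two auxiliary estimates}\label{app}

The first estimate is the only place where complex multiplication is used. It relies
on the prime number theorem for progressions in short intervals: as $x\to\infty$,
\begin{equation}\label{eq:PNT}
\sum_{\substack{x\le p<x+h\\ p\equiv a\ (\mathrm{mod}\ Q)}}\log p
\sim\frac h{\phi(Q)}
\end{equation}
uniformly for $x^{3/4}\le h\le x$, $Q\le\log x$ and $(a,Q)=1$. This is a weak
consequence of the main theorem of \cite{PPS}.

\begin{lemma}\label{lem:primes}
Let $E/\Q$ have complex multiplication and let $x$ be sufficiently large. For $h$, $Q$
and $a$ as in \eqref{eq:PNT}, the interval $[x,x+h)$ contains at least
$h/(3\log^2x)$ flexible primes $p\equiv a\pmod Q$.
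\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
By \eqref{eq:PNT}, the interval contains at least $h/(2\log^2x)$ primes of the
progression. Let $p\in[x,x+h)$ be a prime which is not flexible. Then $p$ is a prime
of ordinary reduction, since $a_p\ne0$. So the Frobenius endomorphism is an integer of
the CM field \cite{De}. If $-\Delta$ is the discriminant of that field, then
$4p=a_p^2+\Delta y^2$ with $y\in\Z$, and
\[
\Delta y^2=(2\sqrt p-|a_p|)(2\sqrt p+|a_p|)\le4p^{3/4}.
\]
There are $O(x^{3/8})$ possible values of $y$. For each of them there are
$O(h/\sqrt x)$ possible values of $a_p$, since $|a_p|\ge\sqrt x$ and $a_p^2$ lies in
an interval of length $4h$. The pair $(a_p,y)$ determines $p$. Hence only
$O(hx^{-1/8})$ primes of the interval are not flexible.
\end{proof}

The second estimate is a version of Markov's inequality on a short arc. Sharper
versions are due to Videnskii; see \cite[Section 5.1]{BE}.

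\begin{lemma}\label{lem:markov}
Let $W(\theta)$ be a real trigonometric polynomial of degree at most $D$, where
$D\ge1$, and let $J$ be an interval of length $0<|J|\le1/D$. Then
\[
\sup_J|W'|\le\frac{52D^2}{|J|}\sup_J|W|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:markov}]
We may assume that $J$ is centred at $0$ and that $\sup_J|W|=1$. The variable
$x=\tan(\theta/2)$ runs over $[-\xi,\xi]$, where $|J|/4\le\xi\le1/D$. We have
$W=P(x)(1+x^2)^{-D}$ with a polynomial $P$ of degree at most $2D$, and $|P|\le e$ on
$[-\xi,\xi]$. Markov's inequality gives $|P'|\le4eD^2/\xi$ there. Hence
\[
\Bigl|\frac{\mathrm dW}{\mathrm dx}\Bigr|\le\frac{4eD^2}{\xi}+2D\xi
\le\frac{13D^2}{\xi}\le\frac{52D^2}{|J|},
\]
and it remains to note that $\mathrm dx/\mathrm d\theta=(1+x^2)/2\le1$.
\end{proof}

\end{document}
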